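# Near-linear gate complexity for quantum simulation of transport phenomena via cached embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport in a heterogeneous medium is specified by tables of coefficients, and loading these tables dominates the cost of simulating it on a quantum computer. Existing oracle-free solvers, including those based on Hamiltonian embedding, process all $M$ table entries at every time step. We show that $\widetilde O(M/N)$ gates per step suffice for finite difference operators with $N$ grid points per dimension. The coefficients may be arbitrary, and no quantum random access memory is used. The main tool is a hierarchy of caches that follows the position register in superposition and is erased without revealing its path. For unit-time transport in fixed dimension $d$, the gate count falls from $\widetilde O(N^2)$ to $\widetilde O(N)$ for tensor product coefficients, and from $\widetilde O(N^{d+1})$ to $\widetilde O(N^d)$ for an arbitrary velocity field. We prove that both bounds are optimal up to logarithmic factors.

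## I. Introduction

Models of groundwater flow, atmospheric dispersion and kinetic transport involve coefficients that vary in space. These coefficients often come from measurements or earlier computations, so they are available only as tables. A quantum computer can store the solution on an $N^d$-point grid in $O(d\log N)$ qubits, but it must still access the tables coherently.

Most quantum PDE solvers assign this task to an oracle. The oracle is cheap when the coefficients have a short formula. For an arbitrary table with $M$ entries, each oracle call costs about $M$ gates, a recognized obstacle to quantum advantage [9, 12].

Li, Yang, Leng and Wu [1] gave an oracle-free solver that combines Hamiltonian embedding [2], Schrödingerization [3] and Richardson extrapolation. For fixed locality and product formula order $p$, their Theorem 1 bounds the number of gates per circuit by
$$O\big(L\,(\lambda T)^{1+1/p}\log(1/\epsilon)\big).\tag{1}$$
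Here $L$ is the number of terms in the embedding Hamiltonian, $\lambda$ is a commutator scale, and $T$ is the evolution time. For generic tables $L=\Omega(M)$, and for transport equations the bound on $\lambda$ is at least of order $N$. Other recent algorithms improve the dependence on time and precision [5–7]. They still multiply the number of steps by the size of the data.

In this paper, we remove a factor of $N$ from this product. Our result has three parts.

1. **Amortized loading.** For a finite difference operator with norm bound $\alpha$, we use $\widetilde O(M+\alpha TM/N)$ gates. For a fixed number of the tensor product terms considered in Ref. [1], this is the additive cost $\widetilde O(N+\alpha T)$.
2. **Optimality.** For transport in fixed dimension over unit time, the bound is $\widetilde O(M)$. We prove a lower bound of $\Omega(M/\log M)$.
3. **Tunable space.** A cache of side $B\le N$ divides the loading cost by $B$. The dimension $d$ causes only a logarithmic overhead in the first bound, and a $\sqrt d$ overhead in a variant with commutator scaling.

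The only structure we use is that a finite difference stencil moves the position by a bounded distance. A block of the table with side $R$ therefore serves about $R$ consecutive steps. The difficulty is that the address of the block records where the position used to be, which destroys interference. We put this address in a smooth superposition and then erase it by extrapolation and amplitude amplification. Each erasure increases the expected cost by a factor of only $1+O(1/\log Q)$, where $Q$ is the number of steps. This allows $\log Q$ caches to be nested.

Section II collects the results we use and discusses related work. Section III presents the algorithm and the main theorem. Section IV applies it to advection and states the lower bound, and Section V concludes. All proofs are in the appendices.

## II. Background

We count arbitrary one- and two-qubit gates, with all-to-all connectivity, and qubit resets. Each reset can be replaced by a fresh qubit without increasing the gate count.

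### A. Reduction to Hamiltonian simulation

Spatial discretization gives an ODE $\dot u=Au$ with $A=H_1+iH_2$, where $H_1,H_2$ are Hermitian. As in Ref. [1], we assume $H_1\preceq0$. We use the linear combination of Hamiltonian simulation (LCHS), which is closely related to Schrödingerization, and two Hamiltonian simulation algorithms.

**Fact 1** (LCHS [4], with kernel exponent $1/2$). Let $\tau\ge\max\{1,T\|A\|\}$. There are $O(\tau\log^3(1/\epsilon))$ real nodes $\eta_\mu$ of magnitude $O(\log^2(1/\epsilon))$, and complex weights $\omega_\mu$ with $\nu=\sum_\mu|\omega_\mu|=\Theta(1)$, such that
$$\Big\|e^{TA}-\sum_\mu\omega_\mu e^{iT(\eta_\mu H_1+H_2)}\Big\|\le\epsilon .$$

**Fact 2** (Quantum signal processing [8]). Suppose a unitary with $a$ ancillas block-encodes $H/\alpha$, where $H$ is Hermitian, and let $|t|\le1/\alpha$. Then $e^{itH}$ can be block-encoded with normalization one and error $\epsilon$ by $O(\log(1/\epsilon))$ controlled uses of this unitary and its inverse. Each use requires $O(a)$ further gates on ancillas.

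**Fact 3** (Product formulas [7, Theorem 1(b)]). Let $H$ on $d$ sites be a sum of $O(1)$ layers. Suppose each layer is a sum of Hermitian terms of norm at most one, acting on disjoint sets of $O(1)$ sites. For $t\ge1$ and small $\epsilon$, a product of $O(t\log^2(dt/\epsilon)\log^2\log(dt/\epsilon))$ layer exponentials approximates $e^{-itH}$ to error $\epsilon$. The constant depends only on the number of layers and the locality.

### B. Hamiltonian embedding and table lookup

The one-hot and unary embeddings [1, 2] represent a banded $N\times N$ matrix by $\Theta(N)$ local terms on $\Theta(N)$ qubits. A tensor product of $w$ such matrices has $\Theta(N^w)$ terms, and every Trotter step applies all of them.

In the binary encoding, coefficients are instead read from a quantum read-only memory (QROM) [9]. A lookup with $P$ addresses and $W$ output bits costs $O(PW)$ CNOT gates and $\widetilde O(P)$ Toffoli gates. In either encoding, a time step costs at least about $M$ gates.

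### C. Relevant work

Variable coefficients can be loaded cheaply when they are compressible, for example by logic minimization [13] or by piecewise linear approximation [14]. Select-swap lookups [10, 11] lower the Toffoli count of a query to about $\sqrt M$, but leave its total gate count near $M$. Mass production [15] amortizes parallel queries, whereas the queries in a time evolution are sequential. Weighted-query algorithms [16] help when the expensive terms have small norm. For general time-dependent local Hamiltonians, a cost proportional to the number of terms times the time can be necessary [17]. We know of no earlier bound below the product of data size and step count for arbitrary tabulated stencils.

Several of our ingredients are borrowed:

- The nested caches and their fixed schedule follow the oblivious simulation of Turing machines by Pippenger and Fischer [18].
- Restricting a short evolution to blocks is the idea of Haah, Hastings, Kothari and Low [23]. In our setting only the occupied block is loaded.
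- Smooth windows yield a $\sqrt d$ dependence in the rounding schemes of Kindler, O'Donnell, Rao and Wigderson [19].
- We also use well-conditioned extrapolation [20], oblivious amplitude amplification [21] and repeat-until-success circuits [22].

## III. Quantum PDE solvers via cached embeddings

**Problem 1** (Tabulated finite difference operators). On the grid $\mathbb Z_N^d$, let
$$A=\sum_{j=1}^{\Gamma}\gamma_j\sum_{x}a_j(x)\,|x+\sigma_j\rangle\langle x|,\qquad A+A^\dagger\preceq0,\tag{2}$$
where $\gamma_j>0$ and $\sigma_j\in\mathbb Z^d$. Each $a_j(x)$ is a product of table entries $f_i(x_{S_i})$ with $|f_i|\le1$. Table $i$ belongs to one term and depends on a set $S_i$ of between $1$ and $D$ coordinates.

The task is to construct a circuit with a success flag whose flagged branch is within diamond distance $\epsilon$ of
$$X\mapsto\nu^{-2}\,e^{TA}Xe^{TA^\dagger},$$
for a known $\nu=O(1)$.

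We treat $D$ and $\max_j\|\sigma_j\|_1$ as constants and write
$$M=\sum_iN^{|S_i|},\qquad \alpha=\sum_j\gamma_j,\qquad g=\max_j\gamma_j .$$
By inserting constant one-dimensional tables, we may assume that every term has a table, that every coordinate appears in a table, and that a term shifts only coordinates appearing in its own tables. Then $\Gamma$, $d$ and the number of tables are all $O(M/N)$.

A term *involves* the coordinates of its tables. We say that $A$ has *bounded overlap* if each term involves $O(1)$ coordinates and each coordinate is involved in $O(1)$ terms.

The operators of Ref. [1] that are sums of tensor products of $O(1)$ banded factors have the form (2) with $D=1$, as one sees by expanding each factor into its diagonals. Taking $D=d$ allows a completely arbitrary medium.

> **Algorithm 1: PDE solver via cached embeddings**
>
> **Input:** the tables defining $A$, time $T$, precision $\epsilon$, cache side $B$.
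>
> 1. Prepare a superposition over the LCHS nodes of Fact 1.
> 2. Write the controlled Hamiltonian evolution as $V^Q$, where $V$ is a short circuit from Fact 2 or Fact 3.
> 3. Apply $V^Q$ through the cache hierarchy of Proposition 1.
> 4. Undo the preparation, and raise the flag if the node register returns to zero.

### A. Local steps

The following definition isolates the property of $V$ that we need.

**Definition 1** (Local step). A local step $V$ acts on a position $x\in\mathbb Z_N^d$ and a work register $y$. It is a sequence of operations of three kinds:

- *coins*, which are unitaries commuting with every $|x\rangle\langle x|$;
- *reads*, which XOR a $b$-bit entry $f_i(x_{S_i})$ into part of $y$;
- *moves* $|x,y\rangle\mapsto|x+\sigma(y),y\rangle$.

Let $G$ be the number of gates in the coins and moves, and suppose each table is read at most $\rho\ge1$ times. The step has *speed* $v$, a positive integer, if either
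$$\text{(i)}\ \sum_{\rm moves}\max_y\|\sigma(y)\|_1\le v,\qquad\text{or}\qquad\text{(ii)}\ \sum_{\rm moves}\max_y|\sigma_k(y)|\le \frac{v}{\sqrt d}\ \text{ for all }k .$$

Case (i) suits block-encodings, which move a few coordinates at a time. Case (ii) suits product formulas, which move all coordinates in each layer. The inverse of a local step is a local step with the same parameters.

### B. Quantum simulation via cached embeddings

A cached embedding is an isometry of the form
$$|x\rangle\ \mapsto\ |x\rangle\sum_z w(z-x)\,|z\rangle\,|\text{table entries near }z\rangle ,$$
where $w$ is a smooth window. We call $z$ the *anchor*. While $x$ remains near $z$, every read can be answered from the last register. Smaller caches can be filled from that register in the same way.

If the position moves by $\delta$, the anchor state has overlap $p(\delta)<1$ with the window around the new position. Discarding the anchor would damp the amplitudes of the evolution by $p(\delta)$. With $s$ independent anchors the factor is $p(\delta)^s$, so we extrapolate coherently to $s=0$. The outcome is the desired unitary times a known constant close to one. A measurement then erases the anchors without learning about the state, and its rare failures can be repaired.

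**Proposition 1** (Cached implementation of local steps). Let $V$ be a local step in which every coordinate appears in a table. Let $Q\ge1$, $1\le B\le N$ and $0<\epsilon<1/2$. Then $V^Q$ can be implemented to diamond distance $\epsilon$ by a circuit with
$$\widetilde O\big(M+QG+Q\rho v\,M/B\big)$$
gates and $\widetilde O\big(\sum_iB^{|S_i|}\big)$ additional qubits. The hidden factors are polynomial in $b$ and $\log(MQ/\epsilon)$.

Direct lookups would cost $\widetilde O(QG+Q\rho M)$. The proof is in Appendices A and B.

### C. Measurement and post-processing

Run the circuit on $u_0/\|u_0\|$. Measure an observable $O$ if the flag is raised, and record zero otherwise. The mean outcome is within $\epsilon\|O\|$ of $u(T)^\dagger Ou(T)/(\nu\|u_0\|)^2$.

By Hoeffding's inequality, $O(\epsilon^{-2})$ repetitions estimate $u(T)^\dagger Ou(T)$ to error $O(\epsilon\|O\|\|u_0\|^2)$ with constant success probability. This matches the sampling cost in Ref. [1]. As there, the gate counts exclude preparing $u_0$ and measuring $O$.

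### D. Complexity analysis

**Theorem 1** (PDE solvers using cached embeddings). Let $gT\ge1$, $0<\epsilon<1/2$ and $1\le B\le N$. Algorithm 1 solves Problem 1 on $\widetilde O\big(\sum_iB^{|S_i|}\big)$ qubits, with the following gate counts.

(a) For every operator (2), it uses
$$\widetilde O\big(M+\alpha T\,M/B\big)\ \text{gates}.$$

(b) If $A$ has bounded overlap, it uses
$$\widetilde O\big(M+\sqrt d\;gT\,M/B\big)\ \text{gates}.$$

The hidden factors are polynomial in $\log(M\alpha T/\epsilon)$.

The proof is in Appendix C. Consider $D=1$ and $B=N$, so that $M=O(\Gamma N)$ for the operators of Ref. [1]. Part (a) becomes
$$\widetilde O\big(\Gamma(N+\alpha T)\big).$$
Up to logarithms, this is the cost of reading the tables once plus the cost of the usual block-encoding algorithm for constant coefficients.

Part (b) should be compared with $\widetilde O(MgT)$, which follows from Facts 1 and 3 with direct lookups. For $B=N$ it saves a factor $N/\sqrt d$ in the time-dependent term. For the grids used in Ref. [1], $N$ is of order $d/\epsilon$, so this factor grows with both $d$ and $1/\epsilon$.

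## IV. Linear transport dynamics

### A. Problem formulation

On the unit torus, consider advection in skew-symmetric form,
$$\partial_tu+\tfrac12\sum_{k=1}^d\big(c_k\,\partial_ku+\partial_k(c_ku)\big)=0,\qquad |c_k|\le1 .$$
For a divergence-free velocity this is $\partial_tu+c\cdot\nabla u=0$. Let $c_k(x)$ denote the velocity on the grid edge from $x$ to $x+e_k$. The upwind discretization is
$$A=\frac N2\sum_{k,x}c_k(x)\big(|x+e_k\rangle\langle x|-|x\rangle\langle x+e_k|\big)-\frac N2\sum_{k,x}|c_k(x)|\,\big(|x\rangle-|x+e_k\rangle\big)\big(\langle x|-\langle x+e_k|\big).\tag{3}$$
Dropping the second sum gives centered differences. Both schemes satisfy $A+A^\dagger\preceq0$ for every velocity field. They have the form (2) with $g=O(N)$ and $\alpha=O(dN)$.

### B. Resource analysis

We take $T=\Theta(1)$, the time needed to cross the domain, and $B=N$. We compare two settings:

- *Tensor product velocities.* Each $c_k$ is a product of one-dimensional tables and the overlap is bounded, so $M=\Theta(dN)$.
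- *Arbitrary velocities.* The dimension $d$ is fixed and $M=\Theta(N^d)$.

| Method | Tensor product velocities | Arbitrary velocities |
|---|---|---|
| Bound (1) of Ref. [1], at best | $dN^{2+1/p}$ | $N^{d+1+1/p}$ |
| LCHS, Ref. [7] and QROM | $dN^2$ | $N^{d+1}$ |
| **Theorem 1** | $d^{3/2}N$ | $N^d$ |
| **Lower bound (Theorem 2)** | $dN$ | $N^d$ |

*Table I. Gates per circuit, with logarithmic factors omitted.*

**Theorem 2** (Lower bound). Fix $D$ and a constant $\nu\ge1$. Let $N$ be even, let $D$ divide $d$, and let $NT\ge\pi$. There is a centered difference operator with bounded overlap and $M=\Theta(dN^D)$ for which every circuit solving Problem 1, with normalization at most $\nu$ and error at most $1/(2\nu^2)$, has $\Omega(M/\log M)$ gates.

The proof is in Appendix D. It follows that the worst-case gate complexity of unit-time transport in fixed dimension is $\widetilde\Theta(N^D)$. The lower bound concerns circuits that implement the propagator, rather than the estimation of one particular number.

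A smaller cache also lowers the non-Clifford cost. For arbitrary velocities and $B=\lceil\sqrt N\rceil$, the circuit uses $\widetilde O(N^{(d+1)/2})$ non-Clifford gates (Remark 1 in Appendix B). Applying a select-swap lookup at every step uses $\widetilde O(N^{d/2+1})$.

## V. Discussion and conclusions

We have shown that the locality of a finite difference stencil is enough to amortize access to its coefficients. For transport over unit time in fixed dimension, the gate count is nearly linear in the size of the input. This improves bound (1) by at least a factor of $N$, up to logarithms, and no further polynomial improvement is possible in this regime.

The result has limits. It covers banded discretizations with time-independent tables, while Theorem 1 of Ref. [1] is stated for any local embedding Hamiltonian. It offers no gain when the coefficients already have short arithmetic circuits. The hidden logarithmic factors are large, and we have not compiled the circuits, so we make no claim about circuit depth or small instances.

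Two questions remain open. The first is whether the $\sqrt d$ gap in Table I can be closed. The second is whether the term $\alpha TM/N$ can be reduced when $D\ge2$ and $T\gg1$.

## Appendix A: Erasing the anchors

Fix positive integers $n,K,R$, and set
$$m=2+\lceil\log_4d\rceil,\qquad \ell=36nKR,\qquad \beta=\frac{\pi}{4n},\qquad \xi=2^{1-K}.$$
Assume $m\ell+R\le N$. Let $U=V^{\pm t}$, where $V$ is a local step of speed $v$ and $tv\le R$.

Multiply every move in $U$ by the phase $e^{i\theta\cdot\sigma(y)}$. This gives
$$U(\theta)=\sum_{\delta\in\Sigma}e^{i\theta\cdot\delta}U_\delta,$$
where $U_\delta$ sends position $x$ to $x+\delta$. The operator $U(\theta)$ is unitary for all $\theta\in\mathbb R^d$, and $U(0)=U$. The set $\Sigma$ consists of the integer vectors with $\|\delta\|_1\le R$ in case (i), and with $\|\delta\|_\infty\le R/\sqrt d$ in case (ii).

Let $\mathcal B$ be the space of matrix-valued trigonometric polynomials $Z$ with frequencies in $\Sigma$, with norm $\sup_\theta\|Z(\theta)\|$.

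### 1. The window

Let $w$ be the $m$-fold convolution of the indicator of $\{0,\dots,\ell-1\}$, scaled to have unit Euclidean norm. It is supported in $[0,m\ell)$. Define
$$|w_x\rangle=\sum_{o}\prod_{k=1}^dw(o_k)\,|x+o\rangle,\qquad p(\delta)=\prod_{k=1}^d\sum_{o\in\mathbb Z}w(o)\,w(o+\delta_k).$$
Since $m\ell+R\le N$, we have $\langle w_{x+\delta}|w_x\rangle=p(\delta)$ for $\delta\in\Sigma$. Let $\mathcal P:\mathcal B\to\mathcal B$ multiply the coefficient of frequency $\delta$ by $p(\delta)$.

**Lemma 1.** $\|\mathcal P-I\|\le25R^2/\ell^2$.

*Proof.* Let $\phi_1,\dots,\phi_d$ be independent, each with the symmetric density $|\hat w(\phi)|^2/2\pi$ on $[-\pi,\pi]$. By Parseval's identity, $p(\delta)=\mathbb E\,e^{i\phi\cdot\delta}$. Hence $(\mathcal PZ)(\theta)=\mathbb E\,Z(\theta+\phi)$.

We first bound the second moment of $\phi$. Before scaling, $w$ has sum $\ell^m$ and at most $m\ell$ nonzero entries, so its squared norm is at least $\ell^{2m-1}/m$. Its Fourier transform has modulus at most $(\pi/|\phi|)^m$. Integrating gives
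$$\Pr[|\phi_k|>s]\le\Big(\frac{\pi}{\ell s}\Big)^{2m-1}.$$
For $s\ge2\pi/\ell$, the choice of $m$ and a union bound give $\Pr[\|\phi\|_\infty>s]\le(\pi/\ell s)^3$. Therefore
$$\mathbb E\|\phi\|_\infty^2\le\frac{4\pi^2}{\ell^2}+\int_{2\pi/\ell}^\infty2s\Big(\frac{\pi}{\ell s}\Big)^3ds=\frac{5\pi^2}{\ell^2}<\frac{50}{\ell^2}.$$

Bernstein's inequality [25] states that a finite exponential sum $F(s)$ with real frequencies in $[-\Omega,\Omega]$ satisfies $\sup|F''|\le\Omega^2\sup|F|$ on the real line. Applying it to matrix elements of $Z(\theta+s\phi)$ and using Taylor's theorem gives
$$\big\|\tfrac12Z(\theta+\phi)+\tfrac12Z(\theta-\phi)-Z(\theta)\big\|\le\tfrac12\max_{\delta\in\Sigma}(\phi\cdot\delta)^2\,\|Z\|.\tag{4}$$

In case (i), $|\phi\cdot\delta|\le R\|\phi\|_\infty$, and averaging (4) proves the claim.

In case (ii), write $\mathcal P=\prod_k\mathcal P_k$, where the contraction $\mathcal P_k$ averages over $\phi_k$ alone. By (4), $\|\mathcal P_k-I\|\le(R^2/2d)\,\mathbb E\phi_k^2$. Summing over $k$ proves the claim. ∎

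### 2. Extrapolation to zero anchors

Set $s_0=1$ and $s_q=50n^2q^2$ for $1\le q\le K$. Let
$$\kappa_q=\prod_{q'\ne q}\frac{s_{q'}}{s_{q'}-s_q},\qquad 0\le q\le K,$$
be the Lagrange weights for extrapolation to $s=0$.

**Lemma 2.** $\|\kappa\|_1\le1/\cos\beta$ and $\big\|\sum_q\kappa_q\mathcal P^{s_q}-I\big\|\le\xi\|\kappa\|_1$.

*Proof.* For $q\ge1$, evaluating the product gives
$$|\kappa_q|=\frac1{s_q-1}\cdot\frac{2(K!)^2}{(K-q)!\,(K+q)!}\le\frac4{s_q}.$$
Since $\kappa_0>0$ and $\sum_q\kappa_q=1$,
$$\|\kappa\|_1\le1+2\sum_{q\ge1}|\kappa_q|\le1+\frac{0.28}{n^2}\le1+\frac{\beta^2}2\le\frac1{\cos\beta}.$$

Put $\mathcal E=\mathcal P-I$. Lemma 1 gives $s_K\|\mathcal E\|\le1250/1296<1$. The weights reproduce the value at zero of every polynomial of degree at most $K$, so $\sum_q\kappa_q\binom{s_q}{r}=0$ for $1\le r\le K$. The binomial theorem then gives
$$\Big\|\sum_q\kappa_q\mathcal P^{s_q}-I\Big\|\le\|\kappa\|_1\sum_{r>K}\frac{(s_K\|\mathcal E\|)^r}{r!}\le2^{1-K}\|\kappa\|_1.\qquad∎$$

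### 3. Erasure and recovery

Introduce an index register and $s_K$ anchor registers, and define the unit vector
$$|\Omega_x^{\rm in}\rangle=\sum_{q=0}^K\sqrt{|\kappa_q|\cos\beta}\;|q\rangle|w_x\rangle^{\otimes s_q}|0\rangle^{\otimes(s_K-s_q)}+\sqrt{1-\|\kappa\|_1\cos\beta}\;|\bot\rangle|w_x\rangle|0\rangle^{\otimes(s_K-1)} .$$
Define $|\Omega_x^{\rm out}\rangle$ in the same way, but with a factor $\operatorname{sgn}\kappa_q$ in term $q$ and with an orthogonal label $\bot'$ in place of $\bot$. In every term, the first anchor $z$ is in the state $|w_x\rangle$.

Let $E_{\rm in}$ and $E_{\rm out}$ be the isometries that append these states, controlled on $x$. Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project onto their ranges. With $U$ acting trivially on the new registers,
$$E_{\rm out}^\dagger UE_{\rm in}=\cos\beta\sum_q\kappa_q\sum_{\delta\in\Sigma}p(\delta)^{s_q}U_\delta .$$
Apply Lemma 2 to the function $U(\cdot)$, which has norm one, and evaluate at $\theta=0$. This gives
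$$\|E_{\rm out}^\dagger UE_{\rm in}-\cos\beta\,U\|\le\xi.\tag{5}$$

The *erasure procedure* for $U$ is as follows.

1. Apply $E_{\rm in}$ and then $U$.
2. Measure $\{\Pi_{\rm out},I-\Pi_{\rm out}\}$, and call the second outcome a failure.
3. After a failure, repeat $n$ times the sequence $U^\dagger$, $2\Pi_{\rm in}-I$, $U$, $2\Pi_{\rm out}-I$, in this order.
4. Undo the preparation of $|\Omega_x^{\rm out}\rangle$, and reset the index and anchors.

**Lemma 3.** With its outcome recorded, the procedure is within diamond distance $(8n+4)\xi$ of the channel that applies $U$ and independently reports failure with probability $\sin^2\beta$. Throughout steps 1–3, including inside each application of $U^{\pm1}$, the state is supported on $\|x-z\|_\infty\le m\ell+(2n+1)R$.

*Proof.* Write $E=E_{\rm out}$ and $F=UE_{\rm in}U^\dagger$. Both are isometries, and (5) gives $\|E^\dagger F-\cos\beta\,I\|\le\xi$. Define
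$$Y(\vartheta)=\frac{\sin(\beta-\vartheta)\,E+\sin\vartheta\,F}{\sin\beta},$$
so that $Y(0)=E$ and $Y(\beta)=F$. Up to errors of norm $\xi/\sin\beta$, we have $E^\dagger Y(\vartheta)=\cos\vartheta\,I$ and $F^\dagger Y(\vartheta)=\cos(\vartheta-\beta)\,I$. Consequently,
$$(2EE^\dagger-I)Y(\vartheta)\approx Y(-\vartheta),\qquad(2FF^\dagger-I)Y(\vartheta)\approx Y(2\beta-\vartheta),$$
each with error at most $2\xi/\sin\beta$.

Step 1 applies $FU$. The success branch of step 2 is therefore within $\xi$ of $\cos\beta\,EU$, and the failure branch is within $\xi$ of $\sin\beta\,Y(\pi/2)U$. Each round of step 3 applies $2FF^\dagger-I$ and then $2EE^\dagger-I$, which decreases $\vartheta$ by $2\beta$. Since $2n\beta=\pi/2$, the failure branch ends within $(4n+1)\xi$ of $\sin\beta\,EU$.

The actual and ideal isometries, including the outcome, thus differ by at most $(4n+2)\xi$. Their channels differ by at most twice this amount.

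For the support bound, both projectors preserve $x$ and have their range in $\|x-z\|_\infty\le m\ell$. Hence the measurement and the reflections preserve support in $\|x-z\|_\infty\le r$ for any $r\ge m\ell$. There are at most $2n+1$ applications of $U^{\pm1}$, and each moves $x$ by at most $R$. ∎

## Appendix B: The cache hierarchy

This appendix proves Proposition 1. All distances are $\ell_\infty$ distances on the torus.

### 1. Construction

Set
$$n=\lceil\log_2(2Q)\rceil,\qquad K=\big\lceil\log_2\big(64Q(6n)^n/\epsilon\big)\big\rceil .$$
Level $h\ge0$ uses Appendix A with $R_h=2^hv$ and $\ell_h=36nKR_h$. Its radius is
$$r_h=m\ell_h+(2n+1)R_h=2^hr_0,\qquad r_0=\widetilde O(v).$$

If $9r_0>B$, we answer every read by a direct lookup. This costs $\widetilde O(\rho M)=\widetilde O(\rho vM/B)$ per step, and the proposition follows. Otherwise, let $J$ be the largest integer with $9r_J\le B$ and $2^J\le Q$. Then $J+1\le n$, and $m\ell_h+R_h\le N$ for all $h\le J$.

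Each level $h\le J$ has its own index register and anchors, with first anchor $z_h$. It also has a cache with room, for each table, for all entries within distance $4r_h$ of $z_h$. These entries form a box of side $8r_h+1\le B$.

A *level-$h$ run* is the erasure procedure for $U=V^{\pm2^h}$, with each application of $U$ or $U^\dagger$ replaced by the following *call*.

1. XOR the entries around $z_h$ into cache $h$. An outermost run takes them from the tables, and an inner run takes them from cache $h+1$.
2. If $h>0$, perform two level-$(h-1)$ runs in the required direction. If $h=0$, apply $V^{\pm1}$ and answer its reads from cache $0$.
3. Repeat step 1. This erases cache $h$, because step 2 changes neither $z_h$ nor the caches at levels $h$ and above.

To implement $V^Q$, we use $\lfloor Q/2^J\rfloor$ outermost runs of level $J$ and at most one of each lower level. There are at most $Q$ outermost runs. By the maximality of $J$, their number is also $\widetilde O(1+Qv/B)$.

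### 2. Correctness

Call an input to a level-$h$ run *admissible* if the registers of levels at most $h$ are zero. For an inner run, we also require support on basis states in which cache $h+1$ is correct and $\|x-z_{h+1}\|_\infty\le r_{h+1}$.

The *ideal run* applies $V^{\pm2^h}$ exactly. It also outputs an independent record of the recursion, in which each measurement fails independently with probability $\sin^2\beta$.

**Lemma 4.** On admissible inputs, possibly entangled with a reference system, a level-$h$ run with its record is within $\epsilon/(8Q)$ of the ideal run in trace norm.

*Proof.* Let $\epsilon_h$ denote the error, with $\epsilon_{-1}=0$. First suppose that step 2 of every call is ideal. Lemma 3 then gives $\|x-z_h\|_\infty\le r_h$ throughout.

In an inner run, only step 2 changes $x$, so
$$\|x-z_{h+1}\|_\infty\le r_{h+1}+(2n+1)R_h\le3r_h .$$
Hence $\|z_h-z_{h+1}\|_\infty\le4r_h$. The box of radius $4r_h$ around $z_h$ therefore lies inside the box of radius $8r_h=4r_{h+1}$ around $z_{h+1}$. It follows that every load is correct and every level-$(h-1)$ run receives an admissible input. When $h=0$, every read is answered correctly.

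Now replace the at most $4n+2$ inner runs by ideal ones, from first to last. At each replacement all earlier inner runs are ideal, so the input is admissible and the error is at most $\epsilon_{h-1}$. After the last replacement the loads cancel in pairs, and Lemma 3 applies. Thus
$$\epsilon_h\le(4n+2)(\epsilon_{h-1}+2\xi).$$
Since $h+1\le n$, we obtain $\epsilon_h\le4\xi(6n)^n\le\epsilon/(8Q)$. ∎

### 3. Cost of the instructions

Let $C=\sum_iB^{|S_i|-1}$. Then $C\le M/B$ and $d\le DC$. Each level uses a constant number of instruction types, with the following costs.

*Anchor operations.* A state on $m\ell_h$ basis vectors can be prepared with $O(m\ell_h)$ gates. There are $ds_K=\widetilde O(d)$ such factors, each controlled on the index and then translated by a coordinate of $x$. Preparation, measurement, reflection and reset therefore cost $\widetilde O(dr_h)=\widetilde O(r_hC)$.

*Inner loads.* To copy a sub-box at an offset held in a register, cyclically shift the stored array along each axis, copy its corner, and shift back. This takes $O(\log N)$ controlled fixed shifts, so the cost is nearly linear in the size of the array. A level-$h$ load thus costs
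$$\widetilde O\Big(\sum_i(9r_{h+1})^{|S_i|}\Big)=\widetilde O(r_hC).$$

*Steps.* A read extracts one entry of cache $0$ by the same method. Hence $V^{\pm1}$ costs $G+\widetilde O(\rho r_0C)$.

*Outermost loads.* The required box has side at most $B$. In the periodically extended table, it lies inside a box of side $2B$ whose corner is a multiple of $B$. Look up this larger box, extract the required part, and repeat the lookup to erase it. For table $i$ there are $\lceil N/B\rceil^{|S_i|}$ addresses and $(2B)^{|S_i|}b$ output bits. The total cost is $\widetilde O(M)$.

The caches and temporary boxes occupy $\widetilde O(\sum_iB^{|S_i|})$ qubits, and the anchors occupy $\widetilde O(d)$ qubits.

### 4. A fixed schedule

So far the sequence of instructions depends on measurement outcomes. We now compile an outermost run of level $J'\le J$ into a fixed circuit.

A classical controller stores the recursion stack in $O(n\log(2n))$ bits. It requests one instruction at a time and is updated with $\operatorname{poly}(n)$ gates and resets. The circuit is divided into ticks. For every $h\le J'$ such that $2^h$ divides $t$, tick $t$ contains one copy of each level-$h$ instruction, controlled on that instruction being requested. A level-$h$ request is therefore served within $2^h$ ticks, and we charge it that amount.

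First take the outcomes to be those of the ideal record. The expected number of calls in a run is
$$\bar c=1+2n\sin^2\beta\le1+\frac{\pi^2}{8n},\qquad\text{so}\qquad \bar c^{\,n}\le e^{\pi^2/8}<4 .$$
The expected charge $W_h$ of a level-$h$ run satisfies $W_h\le\bar c\,(2W_{h-1}+O(2^h))$ with $W_{-1}=0$. It follows that $W_h=O(n2^h)$.

Given any history, each level $h$ on the stack has $O(n)$ instructions and at most $4n+2$ fresh inner runs left. The expected remaining charge is therefore at most some $\mathcal T_0=O(n^22^{J'})$. By Markov's inequality, each block of $2\mathcal T_0$ ticks completes the run with conditional probability at least $1/2$. We stop after
$$2\mathcal T_0\lceil\log_2(8Q/\epsilon)\rceil=\widetilde O(2^{J'})$$
ticks. The ideal record is then unfinished with probability at most $\epsilon/(8Q)$.

By Lemma 4, the actual record is unfinished with probability at most $3\epsilon/(16Q)$. Stopping changes the channel by at most twice this probability. Each outermost run thus has error at most $\epsilon/(2Q)$, and the total error is below $\epsilon$.

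The circuit for one outermost run contains $\widetilde O(2^{J'-h})$ copies of each level-$h$ instruction. Using $r_h=\widetilde O(2^hv)$, its gate count is
$$\widetilde O\big(M+2^{J'}(G+\rho vC)\big).$$
The lengths $2^{J'}$ sum to $Q$, and there are $\widetilde O(1+Qv/B)$ outermost runs. Since $C\le M/B$, Proposition 1 follows. ∎

**Remark 1.** An outermost load uses only $\widetilde O\big(\sum_i[(N/B)^{|S_i|}+B^{|S_i|}]\big)$ non-Clifford gates, because the lookup writes its data with CNOTs. For the arbitrary velocities of Sec. IV, Appendix C gives $Q=\widetilde O(N)$ and $G,\rho,v=\widetilde O(1)$. With $B=\lceil\sqrt N\rceil$, there are $\widetilde O(\sqrt N)$ outermost loads, each using $\widetilde O(N^{d/2})$ non-Clifford gates. All other operations cost $\widetilde O(QC)=\widetilde O(N^{(d+1)/2})$.

## Appendix C: Complexity analysis for Algorithm 1

This appendix proves Theorem 1. Each approximation below is made to error $O(\epsilon)$, and $\epsilon$ is rescaled at the end.

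### 1. Reduction to one Hamiltonian

Apply Fact 1 with $\tau=\alpha T$, and put
$$\Lambda=\max_\mu\sqrt{1+\eta_\mu^2}=\widetilde O(1),\qquad \zeta_\mu=\frac{\eta_\mu-i}{\Lambda}.$$
Then $|\zeta_\mu|\le1$ and
$$\eta_\mu H_1+H_2=\Lambda H(\zeta_\mu),\qquad H(\zeta)=\tfrac12\big(\zeta A+\bar\zeta A^\dagger\big).$$

Prepare $\sum_\mu\sqrt{|\omega_\mu|/\nu}\,|\mu\rangle$, apply the phase of $\omega_\mu$, and look up $\zeta_\mu$. Then apply $e^{i\Lambda TH(\zeta)}$, controlled on $\zeta$, and undo the lookup and the preparation. The block in which the node register is zero equals $e^{TA}/\nu$ up to $O(\epsilon)$.

The operations on the node register cost $\widetilde O(\alpha T)$ gates. This is within both claimed bounds, since $\alpha\le\Gamma g\le gM/N$.

We store $\zeta_\mu$ and each table entry in the form $e^{i\varphi}\cos\vartheta$, using $b$ bits for the two angles. Rounding changes $H(\zeta)$ by $O(\alpha M2^{-b/2})$, so $b=O(\log(M\alpha\Lambda T/\epsilon))$ suffices. Fact 1 is applied before rounding, and the rounded $H(\zeta)$ is still Hermitian.

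It remains to approximate the controlled evolution by a power of a local step.

### 2. Proof of part (a)

We block-encode $A/\alpha$ as follows.

1. Prepare $\sum_j\sqrt{\gamma_j/\alpha}\,|j\rangle$.
2. For each table, read its entry. If the table belongs to term $j$, rotate a dedicated ancilla so that its amplitude on $|0\rangle$ equals the entry. Read again to erase the entry.
3. Perform one move by $\sigma_j$, and undo step 1.

One more ancilla rotation supplies the factor $\zeta$. A control qubit, prepared and tested in $|+\rangle$, selects this circuit or its inverse. The result block-encodes $H(\zeta)/\alpha$. It has $\widetilde O(M/N)$ coin and move gates, $O(1)$ reads per table, and $O(1)$ moves of bounded $\ell_1$ length. To control the circuit, it suffices to control its coins and moves, since the reads then cancel in pairs.

Let $Q=\lceil\alpha\Lambda T\rceil$. Let $V$ be the circuit of Fact 2 for time $\Lambda T/Q$ and error $\epsilon'=\epsilon^2/Q^2$. On inputs with zero ancillas, $V$ is within $\sqrt{2\epsilon'}$ of the exact evolution with zero ancillas. Hence $V^Q$ has error $O(\epsilon)$.

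The circuit $V$ is a local step of type (i) with $\rho,v=\widetilde O(1)$ and $G=\widetilde O(M/N)$. Proposition 1 gives $\widetilde O(M+\alpha TM/B)$ gates.

### 3. Proof of part (b)

Regard each coordinate, together with its own copy of the register $\zeta$, as one site. Each term $j$ then contributes to $H(\zeta)$ a Hermitian operator on $O(1)$ sites.

If $\sigma_j\equiv0\pmod N$, this operator is diagonal with norm at most $g$. Its exponential requires only reads and coins.

Otherwise, choose $k$ with $\sigma_{j,k}\not\equiv0\pmod N$. The translation by $\sigma_{j,k}$ splits $\mathbb Z_N$ into cycles. There is therefore a coloring $\chi:\mathbb Z_N\to\{1,2,3\}$ with $\chi(x_k)\ne\chi(x_k+\sigma_{j,k})$ for all $x_k$. We store $\chi$ and its translate in one new table, which at most doubles $M$ overall.

For each color $c$, the pairs $\{x,x+\sigma_j\}$ with $\chi(x_k)=c$ are disjoint. The operator thus splits into three pieces, each a direct sum of $2\times2$ blocks of norm at most $g$. A piece is exponentiated as follows.

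1. Compute a flag bit $[\chi(x_k-\sigma_{j,k})=c]$, and move by $-\sigma_j$ if it is set. The two points of a pair now share a position and differ in the flag.
2. If $\chi(x_k)=c$, rotate the flag by the exponential of the block determined by $\gamma_j\zeta a_j(x)$.
3. Undo step 1.

This uses $O(1)$ reads and two moves. Computing the rotation to inverse-polynomial accuracy takes $\widetilde O(1)$ gates.

By bounded overlap, each piece shares a site with $O(1)$ others. Greedy coloring therefore arranges the pieces into $O(1)$ layers with disjoint supports. Let $Q=\lfloor\Lambda gT\rfloor$. Apply Fact 3 to $-H/g$, with time $\Lambda gT/Q\in[1,2)$ and error $O(\epsilon/Q)$, and call the resulting circuit $V$.

The circuit $V$ has $\widetilde O(1)$ layers, so it moves each coordinate by $\widetilde O(1)$ in total. It is a local step of type (ii) with $v=\widetilde O(\sqrt d)$, $\rho=\widetilde O(1)$ and $G=\widetilde O(M/N)$. Proposition 1 gives $\widetilde O(M+\sqrt d\,gTM/B)$ gates.

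In both parts, $V$ acts on $\widetilde O(1)$ qubits per table, so the qubit count is that of Proposition 1. ∎

## Appendix D: Proof of the lower bound

We use a standard counting argument; see Ref. [24] for a similar one. Split the coordinates into $d/D$ groups of size $D$. In each group, let only the first coordinate $k$ have nonzero velocity, and let $c_k$ depend only on that group. The centered scheme in (3) then has bounded overlap and $M=2(d/D)N^D$.

Set $c_k(x)=0$ when $x_k$ is odd. When $x_k$ is even, choose $c_k(x)\in\{0,\pi/(NT)\}$ freely. This gives $2^{M/4}$ instances.

Each $A$ is a Kronecker sum over the groups, and each summand is a direct sum of $2\times2$ blocks. On each block, the propagator is either the identity or a rotation by $\pi/2$. Hence $e^{TA}$ is a signed permutation, and different instances give different permutations.

Any two target maps therefore differ by at least $2\nu^{-2}$ on some basis state. Circuits that solve two different instances differ by at least $\nu^{-2}$ in diamond distance.

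A circuit with $\mathcal G$ gates involves $O(M+\mathcal G)$ qubits. Round each gate to a net with diamond-distance precision $1/(10\nu^2\mathcal G)$. The rounded circuits for different instances remain distinct, and there are at most $(M+\mathcal G)^{O(\mathcal G)}$ rounded circuits. Thus $\mathcal G\log(M+\mathcal G)=\Omega(M)$ for some instance, which gives $\mathcal G=\Omega(M/\log M)$. ∎
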